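\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bkappa}{\boldsymbol\kappa}
\newcommand{\0}{\boldsymbol 0}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cd}{\mathcal D}
\newcommand{\shP}{\#\mathrm P}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prp}{Property}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Intractability of polling systems]{The branching property and the intractability of polling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

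\begin{abstract}
We consider a single server that visits $N$ queues in cyclic order. It has long been observed that such a \textit{polling model} can be analyzed exactly if its service disciplines have the \textit{branching property}, and that it resists analysis otherwise. We prove that the obstruction is real.

Our main result concerns the classical model, with independent Poisson arrivals, general service times and $k$-limited service. For every fixed $k\ge1$, computing a mean waiting time to a prescribed number of digits is $\shP$-hard. Thus, unless $\mathrm P=\mathrm{NP}$, the $1$-limited model has no efficient exact solution of the kind known for gated and exhaustive service. The proof locates the permanent of an arbitrary $0$--$1$ matrix in the light-traffic expansion of the model.

For L\'evy-driven polling systems we obtain a dichotomy over a broad class of disciplines. The joint steady-state workload transform can be evaluated in polynomial time if the discipline has the branching property, and is $\shP$-hard otherwise. Finally, with time-limited service and correlated input, it is NP-hard to estimate a mean workload even within a nearly exponential factor.
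\end{abstract}

\maketitle

\section{Introduction}
\label{INTRO}
In a \textit{polling model} one server attends several queues in turn, and needs a switch-over time to move from one to the next. Such models describe token rings, production facilities and traffic lights, and they have a large literature; see \cite{BorstBoxma,Takagi}. The first question asked about any of them is what the mean waiting time is at each queue.

The answer depends on the \textit{service discipline}, the rule that ends a visit. Under gated and exhaustive service the mean waiting times follow from a linear system whose size is polynomial in the number of queues $N$ \cite{Ferguson,Takagi}. Fuhrmann \cite{Fuhrmann} and Resing \cite{Resing} found the reason. These disciplines have the \textit{branching property}, which makes the queue lengths at polling instants a multi-type branching process with immigration. Boxma, Ivanovs, Kosi\'nski and Mandjes \cite{BIKM} formulated the property for workloads driven by correlated L\'evy input, and obtained the joint steady-state transform as an infinite product.

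The standard example of a discipline without the property is the \textit{$k$-limited} discipline, under which at most $k$ customers are served per visit. For $k=1$ the model with two queues has been solved by singular integral equations and boundary value problems \cite{BG88,CohenBoxma,Eisenberg}. For $k=1$ and general $N$ one knows a weighted sum of the mean waiting times, which settles the symmetric case \cite{BG87}. The individual mean waiting times of the asymmetric model have remained out of reach. In their place there are approximations \cite{BoxmaMeister}, heavy-traffic limits \cite{BoonWinands}, and numerical schemes whose cost grows exponentially with $N$ \cite{Blanc}.

This contrast between branching and non-branching disciplines is an organizing principle of the field; see \cite{BBW,BorstBoxma} and the introduction of \cite{BIKM}. To our knowledge only its positive half has been proved, while the negative half records the failure of the available methods. Hardness results do exist for other queueing problems. Papadimitriou and Tsitsiklis \cite{PT} treat the optimal control of closed networks, and Gamarnik \cite{Gamarnik} treats stationary distributions of general constrained random walks. In those models the routing or the transition rules can be designed so as to simulate a computation. A classical polling model offers no such freedom. The order of visits and the discipline are fixed, every customer leaves after one service, and a queue affects the others only by keeping the server away from all of them at once.

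In this paper we prove the negative half in the sense of computational complexity. We use light-traffic expansions in the style of \cite{Blaszczyszyn,ReimanSimon} and the interpolation method of Valiant \cite{Valiant2}. The main new ingredient is a construction in which time takes the place of routing. Queues with a long backlog serve as memory, and a chain of lightly loaded queues reads this memory in disjoint intervals of time.

\subsection*{Contribution}
First, we show that evaluating a mean waiting time of the classical $k$-limited model is $\shP$-hard for every fixed $k$ (Theorem~\ref{thm:limited}). Unless $\mathrm P=\mathrm{NP}$, this rules out any exact solution that can be evaluated in polynomial time, be it through linear equations, roots, infinite products or integrals. Second, we prove a converse to the results of \cite{BIKM}. Among the regular disciplines that fix the amount of service at the start of a visit, the joint workload transform is tractable for those with the branching property and $\shP$-hard for all others (Theorem~\ref{thm:dichotomy}). Third, we show that with correlated input the difficulty is not confined to high precision, as even the order of magnitude of a mean workload is NP-hard to find (Theorem~\ref{thm:approx}).

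\subsection*{Organization of the paper}
Section~\ref{MODEL} describes the models. Section~\ref{LT} derives a light-traffic expansion for limited service, which is used in Section~\ref{LIMITED} to prove the main theorem. Section~\ref{DICH} contains the dichotomy, and Section~\ref{APPROX} deals with approximations. In Section~\ref{DACR} we discuss the scope of the results. An interpolation lemma is given in the Appendix.

\subsection*{Notation}
All parameters of an instance are rational and written in binary. Distributions have finite support and are given as lists. We say that a real quantity can be \textit{evaluated} if an algorithm, given the instance and an integer $j$, returns it within $2^{-j}$ in time polynomial in $j$ and the size of the instance. The quantity is \textit{$\shP$-hard} if every counting problem in $\shP$ can be solved in polynomial time with an oracle that evaluates it. An actual algorithm would then imply $\mathrm P=\mathrm{NP}$. By Valiant's theorem \cite{Valiant1} it is enough to compute, for $n\times n$ matrices $A$ with entries in $\{0,1\}$, the permanent
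\[
\per A=\sum_{\pi}\prod_{i=1}^n A_{i,\pi(i)},
\]
where the sum runs over all permutations.

Vectors are bold, and $\be_i$ is the $i$th unit vector. We write $|\ba|=\sum a_i$, $\ba!=\prod a_i!$ and $(p)_j=p(p-1)\cdots(p-j+1)$. The coefficient of $x^d$ in a power series $f$ is $[x^d]f$.

\section{Model description}
\label{MODEL}
The server visits $Q_1,\ldots,Q_N$ cyclically. After $Q_i$ it needs a switch-over time $S_i\ge0$, independent of everything else, and $s=\sum\ee S_i>0$.

\subsection*{The classical model}
Customers arrive at the queues according to independent Poisson processes of rates $\lambda_i>0$. Their service times are independent and positive, with $d$th moment $\mu_i(d)$ at $Q_i$. A visit ends when $k$ customers have been served or the queue is empty. Each queue is served in order of arrival, and $\bar w$ denotes the steady-state mean waiting time at $Q_1$. Put $\Lambda=\sum\lambda_i$ and $\rho=\sum\lambda_i\mu_i(1)$. We only admit instances with $\rho+\Lambda s\le1/2$, which lie well inside the stability region \cite{FrickerJaibi}.

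\subsection*{The L\'evy-driven model}
As in \cite[Section 6]{BIKM}, work arrives according to an $N$-dimensional subordinator. Its Laplace exponent is $\phi_i$ during a visit to $Q_i$, and $\hat\phi_i$ during the next switch-over. The server works at unit rate. In an instance each subordinator is given by a drift vector and a finite list of jump vectors with their rates, and the total mean input rate during each visit is at most $1/2$. Let $\bB$ be the steady-state workload vector at the polling instants of $Q_1$. The branching property of \cite{BIKM} reads as follows.
\begin{prp}\label{branching}
A visit to $Q_i$ replaces the workload $x$ found there by the value at time $x$ of an $N$-dimensional subordinator, with Laplace exponent $\eta_i$.
\end{prp}
For a stable system with this property it is shown in \cite[Theorem 2, Corollary 1 and Section 6]{BIKM} that
\begin{equation}\label{product}
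\ee e^{-\bu\cdot\bB}=\prod_{j=0}^\infty\tilde G(\bkappa^{(j)}(\bu)),
\end{equation}
where $\bkappa^{(j)}$ is the $j$th iterate of $\bkappa$, and
\begin{align*}
\kappa_i(\bu)&=\eta_i(u_1,\ldots,u_i,\kappa_{i+1}(\bu),\ldots,\kappa_N(\bu)),\\
\tilde G(\bu)&=\prod_{i=1}^N\ee\exp\big(-S_i\hat\phi_i(u_1,\ldots,u_i,\kappa_{i+1}(\bu),\ldots,\kappa_N(\bu))\big).
\end{align*}

We consider \textit{quota disciplines}. On finding workload $x$, the server draws a fresh, possibly random, quota $\Theta(x)\in[0,x]$. Under a discipline of \textit{gated type} it then works for a time $\Theta(x)$. Under one of \textit{exhaustive type} it works until the level has dropped to $x-\Theta(x)$.
\begin{assumption}\label{regular}
There are constants $c,C>0$ such that, for all $x,y\ge0$ and a suitable coupling,
\[
\ee\min(\Theta(x),1)\ge c\min(x,1),\qquad \ee|\Theta(x)-\Theta(y)|\le C|x-y|.
\]
\end{assumption}

\subsection*{Examples}
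The quota $\Theta(x)=x$ gives gated and exhaustive service, and $\Theta(x)=px$ with $0<p<1$ gives their fractional versions. The quota $\Theta(x)=\min(x,1)$, of gated type, gives \textit{time-limited} service. The constant $1$ may be replaced by a random timer, and $p$ by a random fraction.

\section{Light-traffic expansion for limited service}
\label{LT}
In this section and the next we work with the classical model for a fixed $k$. Divide every visit into $k$ consecutive \textit{slots}. Number the slots of each queue $1,2,\ldots$, so that cycle $t$ contains the slots $k(t-1)+1,\ldots,kt$. A slot is \textit{busy} if its queue is non-empty when it begins. A busy slot consists of one service, and any other slot takes no time.

Consider the following experiment. The system starts empty and the server takes one \textit{vacation} of length $1$. It then cycles through the queues, beginning with $Q_1$, without switch-over times. Let $X(\sigma)$ be the number of customers in $Q_1$ at the beginning of its $\sigma$th slot, and put
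\[
\Xi=\sum_{\sigma\ge1}(X(\sigma)-1)^+,\qquad F=\ee\,\Xi.
\]
In the next two lemmas all service times are at most $1$ and $\Lambda\le1/20$.

\begin{lem}\label{lem:first}
Let $S_i=0$ for $i<N$. Let $S_N=1$ with probability $\delta$, and $S_N=0$ otherwise. Then, with an absolute implied constant,
\[
\frac{\lambda_1^2\,\bar w}{1-\rho}=F+O(\sqrt\delta).
\]
\end{lem}
\begin{proof}
The system regenerates whenever a non-zero switch-over starts with all queues empty. For one regeneration period, let $Z$ be the number of services, $Y$ the number of non-zero switch-overs, and $\Xi^\delta\le Z^2$ the analogue of $\Xi$.

The customers left waiting in $Q_1$ at the start of a service are those who arrived during the waiting time that has just ended. By Wald's identity the expected total waiting time at $Q_1$ in a period is therefore $\ee\,\Xi^\delta/\lambda_1$. Likewise, the expected number of services at $Q_1$ is $\lambda_1\ee Y/(1-\rho)$. Hence $\lambda_1^2\bar w/(1-\rho)=\ee\,\Xi^\delta/\ee Y$.

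A cycle that ends with a non-empty system contains a service. Charging the next switch-over to that service shows that $Z$ is dominated by the total progeny of a Galton--Watson process with Poisson$(2\Lambda)$ offspring. So $\ee Z^4=O(1)$, and $\pp(Y>1)\le\ee Y-1=O(\delta)$. On $\{Y=1\}$ the period coincides with the experiment above. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

To expand $F$, attach to every slot in advance an independent service time and the Poisson arrivals during it. These arrivals take place only if the slot is busy. We represent each potential arrival by an \textit{arrow} from the slot to a queue. The vacation counts as a slot that is always busy. An arrow is \textit{realized} if it leaves a busy slot. The arrows determine all queue lengths at the beginnings of slots, and adding arrows can only increase them.

A \textit{diagram} $\fg$ is a finite collection of arrows, with $g(e,j)$ arrows from slot $e$ to $Q_j$ and $|\fg|$ arrows in total. Let $\Xi(\fg)$ be the value of $\Xi$ when these are the only arrows. Define
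\[
\omega(\fg)=\prod_e\Big\{\mu_e\Big(\sum_jg(e,j)\Big)\prod_j\frac{\lambda_j^{g(e,j)}}{g(e,j)!}\Big\},\qquad
\Delta\Xi(\fg)=\sum_{\fh\subseteq\fg}(-1)^{|\fg|-|\fh|}\,\Xi(\fh).
\]
Here $\mu_e=\mu_i$ for a slot of $Q_i$, $\mu_e\equiv1$ for the vacation, and parallel arrows are distinguished in the sum over $\fh$. We shall repeatedly use the following observation: \emph{$\Delta\Xi(\fg)=0$ if $\fg$ contains an arrow whose deletion changes $\Xi(\fh)$ for no $\fh\subseteq\fg$.} In particular $\Delta\Xi(\fg)=0$ unless all arrows of $\fg$ are realized in $\fg$.

\begin{lem}\label{lem:expansion}
We have $F=\sum_{r\ge1}F_r$, where
\[
F_r=\sum_{|\fg|=r}\omega(\fg)\,\Delta\Xi(\fg),\qquad |F_r|\le r^2(8\Lambda)^r.
\]
Moreover, $r!F_r$ is a polynomial with integer coefficients, homogeneous of degree $r$ in the $\lambda_i$, and of degree at most $r$ in the $\mu_i(d)$, $1\le d\le r$.
\end{lem}
\begin{proof}
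A diagram with $r$ arrows, all realized, has $r$ busy slots besides the vacation. It is determined by the list of what these $r+1$ slots emit, in chronological order. So there are finitely many such diagrams, and their total weight is at most $\binom{2r}r\Lambda^r$. Also $|\Delta\Xi(\fg)|\le2^rr^2$. This proves the statements about $F_r$, and absolute convergence.

The realized arrows of the experiment form an a.s.\ finite diagram. By M\"obius inversion, $\Xi$ is the sum of $\Delta\Xi(\fh)$ over its subdiagrams $\fh$. By monotonicity, any other finite set of potential arrows has $\Delta\Xi=0$ and may be included in the sum. The expected number of copies of $\fg$ among the potential arrows is $\omega(\fg)$. It remains to take expectations.
\end{proof}

The polynomial $F_r$ makes sense for arbitrary values of the $\lambda_i$ and $\mu_i(d)$, whether or not these are rates and moments.

\begin{prop}\label{prop:formal}
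With an oracle for $\bar w$, the polynomial $F_r$ can be computed exactly at any rational point, in time polynomial in $r$ and the size of the point.
\end{prop}
\begin{proof}
First take positive rates, and service time distributions on the set $\{j/(r+1):1\le j\le r+1\}$. Multiply all rates by $z$. For $z\Lambda\le1/20$, Lemma~\ref{lem:first} with exponentially small $\delta$ lets us evaluate $\sum_jF_jz^j$. By Lemma~\ref{lem:interp}(i) in the Appendix we can evaluate $F_r$. This number is rational with a known denominator of polynomial size, so rounding gives it exactly.

Any rational sequence $\mu(1),\ldots,\mu(r)$ is the moment sequence of a unique signed measure of mass $1$ on the same set, found by solving a Vandermonde system. Consider the line from the point with unit rates and uniform distributions to the required point. On this line $F_r$ is a polynomial of degree at most $2r$, and an initial segment consists of points of the first kind. Now apply Lemma~\ref{lem:interp}(ii).
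\end{proof}

We use the proposition as follows. Substitute for the $\lambda_i$ and $\mu_i(d)$ polynomials in a \emph{fixed} number of indeterminates, with no constant terms in the $\lambda_i$. Then $F$ becomes a formal power series. By Lemma~\ref{lem:interp}(ii), each of its coefficients of polynomially bounded order can be computed exactly.

\section{Mean waiting times under limited service}
\label{LIMITED}
We now come to the main result of this paper.
\begin{theorem}\label{thm:limited}
For every fixed $k\ge1$, the mean waiting time $\bar w$ in the classical $k$-limited polling model is $\shP$-hard.
\end{theorem}

Fix an $n\times n$ matrix $A$ with entries in $\{0,1\}$, and put
\[
\ell=11n,\qquad D=k\ell+1,\qquad R=nD+1,\qquad L=k\big((n+1)(\ell+1)+1\big).
\]
We use $3n+2$ queues, visited in the order of the following table. The symbols $x,y,z,u,v,\xi_c,\varepsilon_c$ are indeterminates. All moments $\mu(d)$, $d\ge1$, that are not listed are zero.
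\[
\begin{array}{lcl}
\text{queue}&\text{rate}&\text{moments}\\ \hline
\text{the \textit{probe} }Q_1&z&\\
\text{\textit{relay} }c=1,\ldots,n&\xi_c&\mu(1)=\varepsilon_c\\
\text{\textit{row} }i=1,\ldots,n&x&\mu(d)=A_{ij}u^d\ \text{ for }d=k(4n+j),\ 1\le j\le n\\
\text{\textit{column} }j=1,\ldots,n&x&\mu(d)=u^d\ \text{ for }d=k(7n-j)\\
\text{the \textit{trigger}}&y&\mu(1)=v
\end{array}
\]
Rows and columns are called \textit{items}. The items, the trigger and the probe are the \textit{long} queues. Let
\[
G(x,y,z)=\Big[u^{n(D-1)}\,v\prod_{c=1}^n\xi_c^D\varepsilon_c\Big]F.
\]
Thus $G$ collects the diagrams in which each relay receives $D$ arrows and emits one, the trigger emits one, the items emit $n(D-1)$ in total, and the probe emits none. Apart from those leaving the vacation, such a diagram has $R$ arrows.

The plan is the following. We shall select the diagrams in which the arrow of the trigger influences the probe after the longest possible delay. This forces every relay to be filled by one row and one matching column. A further selection forces every item to be used.

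\begin{lem}\label{lem:G}
With an oracle for $\bar w$, each coefficient of $G$ can be computed exactly, in time polynomial in $n$ and its order.
\end{lem}
\begin{proof}
We have to reduce the number of indeterminates. Choose rationals $b_1,\ldots,b_{nD}$ with $\sum_hb_hh^d=1_{\{d=D\}}$ for $1\le d\le nD$. Replace the relays by $M$ consecutive blocks of $nD$ queues each. The $h$th queue of a block has rate $h\xi$ and the single non-zero moment $\mu(1)=b_h\varepsilon$. There are now seven indeterminates, so the coefficients of $G^{(M)}=[u^{n(D-1)}v\,\xi^{nD}\varepsilon^n]F$ can be computed.

In a diagram with $\Delta\Xi\ne0$, a queue of a block receives an arrow if and only if it emits one. So at most $n$ blocks are involved. The total contribution of the diagrams that involve exactly a given set of $m$ blocks depends only on $m$; call it $G_m$. Then $G^{(M)}=\sum_m\binom Mm G_m$, and we obtain $G_n$ from $G^{(0)},\ldots,G^{(n)}$.

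In a diagram of $G_n$ exactly one queue of each block is involved, and it emits one arrow. Its index $h$ within the block does not affect $\Delta\Xi$. If it receives $d$ arrows, summing over $h$ gives the factor $1_{\{d=D\}}$. Hence $G_n=G$.
\end{proof}

The arrows from the vacation to a long queue just form the initial content of that queue. They can be summed out by the formal identity
\[
\sum_{a\ge0}\frac{\lambda^a}{a!}\sum_{b=0}^a(-1)^{a-b}\binom ab f(b)=e^{-\lambda}\sum_{a\ge0}\frac{\lambda^a}{a!}f(a).
\]
From now on $\fg$ ranges over the diagrams of $G$ that have no such arrows. Let $\alpha,\beta,\gamma\le R$ be the numbers of arrows of $\fg$ into the items, the trigger and the probe. Let $\omega_0(\fg)\ge0$ be its weight with all indeterminates set to $1$. Write $\Xi_{\ba,q,p}$ for $\Xi$ when the items, the trigger and the probe start with $\ba$, $q$ and $p$ customers. For $p,q\ge R$ we obtain
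\begin{equation}\label{Gpq}
\begin{split}
G_{p,q}(x)&:=p!\,q!\,[z^py^q]\,e^{y+z}G\\
&=e^{-2nx}\sum_{\ba}\frac{x^{|\ba|}}{\ba!}\sum_{\fg}\omega_0(\fg)\,x^\alpha(q)_\beta(p)_\gamma\,\Delta\Xi_{\ba,q-\beta,p-\gamma}(\fg).
\end{split}
\end{equation}
For each $\ba$ the inner sum has finitely many non-zero terms.

For a positive integer $t_0$ put
\[
q_0=kt_0,\qquad p_0=q_0+kn(\ell+1),\qquad H=p_0+2R+1,\qquad d_0=2n(q_0-1).
\]
Since $H-q_0$ does not depend on $t_0$, we can fix $t_0$, polynomial in $n$, such that
\begin{equation}\label{t0}
d_0\ge(2n-1)H+L+R.
\end{equation}
This also gives $q_0-1-R\ge L$. Define the difference operator
\[
\cd f=\sum_{j=0}^{R+1}(-1)^j\binom{R+1}j\big(f(p_0+j,q_0)-f(p_0+j,q_0-1)\big),
\]
which annihilates polynomials in $p$ of degree at most $R$. For a function of $\ba$, let $\nabla_i$ subtract its value with $a_i$ replaced by $H$, and let $\nabla=\nabla_1\cdots\nabla_{2n}$. Finally, put
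\[
\Xi^*=\sum_{L<\sigma\le H}(X(\sigma)-1)^+.
\]

\begin{lem}\label{lem:J}
With an oracle for $\bar w$ one can compute, exactly and in polynomial time,
\begin{equation}\label{J}
J(A)=[x^{d_0}]\sum_{\ba\in[L,H)^{2n}}\frac{x^{|\ba|}}{\ba!}\,\nabla\cd\sum_{\fg}\omega_0(\fg)\,x^\alpha(q)_\beta(p)_\gamma\,\Delta\Xi^*_{\ba,q-\beta,p-\gamma}(\fg).
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:G} we can compute the coefficients of $\Gamma(x)=\cd G_{p,q}(x)$.

We first claim that $\Gamma$ does not change if $\Xi$ is replaced by $\Xi^*$ in \eqref{Gpq}. The initial content $p-\gamma$ of the probe lies between $L$ and $H-R$. It affects no other queue, because the probe emits nothing. The first $L$ slots of the probe are busy, so they contribute to $\Xi$ the amount $L(p-\gamma)$ plus a term independent of $p$. The former is removed by $\Delta$. The probe has at most $H$ customers altogether, so $X(\sigma)$ does not depend on $p$ for $\sigma>H$. Hence $\Delta(\Xi-\Xi^*)$ does not depend on $p$. After multiplication by $(p)_\gamma$ it is annihilated by $\cd$, which proves the claim.

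Only item slots with numbers below $H$ precede the $H$th slot of the probe. So $\Xi^*$ is constant in $a_i$ for $a_i\ge H$. For a function $f$ that is constant from $H$ on,
\[
e^{-x}\sum_{a\ge0}\frac{x^a}{a!}f(a)=f(H)+e^{-x}\sum_{a<H}\frac{x^a}{a!}\big(f(a)-f(H)\big).
\]
Applying this to every item gives $\Gamma(x)=\sum_{m=0}^{2n}e^{-mx}P_m(x)$, where the $P_m$ are polynomials of degree at most $2nH+R$. Functions of this form are the solutions of a linear differential equation with constant coefficients, of order $(2n+1)(2nH+R+1)$. That many Taylor coefficients of $\Gamma$ therefore determine the $P_m$, through a non-singular rational linear system.

The number $[x^{d_0}]P_{2n}$ is the right-hand side of \eqref{J} with the sum taken over $[0,H)^{2n}$. Only vectors with $|\ba|\ge d_0-R$ contribute to it. By \eqref{t0}, all their coordinates are at least $L$.
\end{proof}

In \eqref{J} every long queue starts with at least $L$ customers. We next examine the relays. An arrow from the vacation or from another queue \textit{lands} in cycle $s$ if the next slot of its target belongs to cycle $s$. An arrow emitted in cycle $t$ lands in cycle $t$ or $t+1$, and one from the vacation lands in cycle $1$.

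Let $\Delta\Xi^*(\fg)\neq0$. Starting from any relay and following the emitted arrows, we pass through distinct relays and reach a long queue. Indeed, a closed loop of relays could not influence the probe. Suppose that a relay emits its arrow from slot $\sigma$, in cycle $t$. By Lindley's recursion, this slot is busy if and only if for some $s\le t$
\begin{equation}\label{lindley}
\#\{\text{realized arrows landing at the relay in cycles }s,\ldots,t\}\ge\sigma-k(s-1).
\end{equation}
The left-hand side is at most $D=k\ell+1$, and the right-hand side is at least $k(t-s)+1$. Hence only $s\ge t-\ell$ is possible. Since every arrow must matter, we conclude that
\begin{equation}\label{window}
\text{all $D$ arrows into the relay land in cycles }t-\ell,\ldots,t.
\end{equation}

The next lemma shows that the relays cannot be fed by the vacation. The reason is that a queue with a long backlog is sensitive only to the number of its early arrivals, and not to their timing.

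\begin{lem}\label{lem:cancel}
The diagrams that contain an arrow from the vacation contribute zero to \eqref{J}.
\end{lem}
\begin{proof}
In such a diagram, take the first relay that receives an arrow from the vacation, and follow the emitted arrows. We may assume that they reach a long queue $Q'$. Let $Q''$ be the last relay on the way. Group together the diagrams that differ only in the slot $\sigma$ from which $Q''$ emits its arrow $e_\sigma$. Within a group, $\omega_0,\alpha,\beta,\gamma$ are constant. We show that the sum of $\Delta\Xi^*$ over the group vanishes, for any initial contents that are all at least $L$.

We may assume that some member has $\Delta\Xi^*\neq0$. By \eqref{window}, all arrows into $Q''$ then land by cycle $n(\ell+1)$. So $Q''$ can be busy only up to cycle $(n+1)(\ell+1)$. If $e_\sigma$ is realized, it therefore reaches $Q'$ by the beginning of the $L$th slot of $Q'$. The first $L$ slots of $Q'$ are busy in any case. Hence $e_\sigma$ has the same effect on $\Xi^*$ as one more initial customer in $Q'$.

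For a set $\fh$ of the other arrows, let $E(\fh)$ denote this effect. Then
\begin{align*}
\sum_\sigma\big(\Xi^*(\fh\cup\{e_\sigma\})-\Xi^*(\fh)\big)&=E(\fh)\cdot\#\{\text{busy slots of $Q''$ under }\fh\}\\
&=E(\fh)\cdot\#\{\text{realized arrows of $\fh$ into }Q''\}.
\end{align*}
Under $\fh$ the relay $Q''$ emits nothing. So the arrows into it affect neither $E(\fh)$ nor each other's realization. The last expression is thus linear in the indicators of these $D\ge2$ arrows, and its alternating sum over $\fh$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limited}]
We show that $J(A)=c_n\per A$, where $c_n>0$ does not depend on $A$. The theorem then follows from Lemma~\ref{lem:J}, since $c_n$ is the value of $J$ at the identity matrix.

By Lemma~\ref{lem:cancel} we need only consider diagrams without arrows from the vacation. Of their $R$ arrows, $nD=R-1$ enter the relays. If $\Delta\Xi^*\neq0$, the remaining arrow leaves a relay, and it enters the probe, which would otherwise receive nothing. Call it the \textit{last} arrow. In particular $\alpha=\beta=0$ and $\gamma=1$.

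Let $\sigma_0$ be the slot from which the trigger emits. Let $\sigma_i$ be the latest slot from which item $i$ emits, with $\sigma_i=0$ if there is none. Let $\tau$ be the first slot of the probe after the last arrow is emitted, and put $\tau'=\max(\tau,L+1)$. Since the items and the trigger receive nothing,
\begin{equation}\label{factor}
p\,\Delta\Xi^*_{\ba,q,p-1}(\fg)=I(\fg)\;p\,(p-\tau')^+\;1_{\{q\ge\sigma_0\}}\prod_{i=1}^{2n}1_{\{a_i\ge\sigma_i\}}.
\end{equation}
Here $I(\fg)$ is the alternating sum, over $\fh\subseteq\fg$, of the indicator that the last arrow is present and realized in $\fh$ when all slots of the items and the trigger are busy.

Now apply $\cd$ to \eqref{factor}. The difference in $q$ forces $\sigma_0=q_0$, so the trigger emits in cycle $t_0$. Follow its arrow through the relays to the probe. By \eqref{window}, each relay on this path emits at most $\ell+1$ cycles after its predecessor. So the last arrow lands by cycle $t_0+n(\ell+1)+1$, and $\tau'\le p_0+1$. If $\tau'\le p_0$, then $p(p-\tau')^+$ is a quadratic polynomial for $p\ge p_0$, and $\cd$ gives zero. If $\tau'=p_0+1$, it differs from such a polynomial by $p_01_{\{p=p_0\}}$, and $\cd$ gives the factor $p_0$.

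Hence only $\tau=p_0+1$ survives, and all the above inequalities are equalities. That is, the path passes through all $n$ relays. The $m$th relay on it receives the arrow of the path in cycle
\[
s_m=t_0+(m-1)(\ell+1)+1
\]
and emits in cycle $s_m+\ell$. Its other $k\ell$ arrows come from the items and land in the interval $[s_m,s_m+\ell]$. These intervals are disjoint. All arrows from one slot of an item land in the same cycle, so they enter the same relay.

Each relay thus receives complete batches, of total size $11kn$. In units of $k$, a row batch has size between $4n+1$ and $5n$, and a column batch between $6n$ and $7n-1$. The only possibility is one row batch of size $4n+j$ together with one batch from column $j$. So there are $2n$ batches in all. Since $\sigma_i\le p_0<H$, the operator $\nabla$ turns the product in \eqref{factor} into $\prod_i1_{\{a_i<\sigma_i\}}$, which vanishes unless every item emits. Consequently every item emits exactly one batch. The diagram pairs each row $i$ with a column $\pi(i)$ for a permutation $\pi$, and
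\[
\omega_0(\fg)=\prod_{i=1}^nA_{i,\pi(i)}\Big/\prod_{j=1}^n\big(k(4n+j)\big)!\,\big(k(7n-j)\big)!\,.
\]
Summing over the diagrams of this form, we arrive at
\begin{equation}\label{final}
J(A)=p_0\sum_{\fg}\omega_0(\fg)\,I(\fg)\,[x^{d_0}]\prod_{i=1}^{2n}\sum_{L\le a<\sigma_i}\frac{x^a}{a!}.
\end{equation}
Relabelling the rows changes neither $I(\fg)$ nor the last factor. Hence every $\pi$ has the same coefficient $c_n$ in \eqref{final}, and $J(A)=c_n\per A$.

It is left to show that $c_n>0$. The arrow of the path into the $m$th relay occurs in \eqref{lindley} only for $s\le s_m$, where all $D$ arrows are needed. So deleting the arrow of the trigger from $\fh\subseteq\fg$ can affect the last arrow only if $\fh=\fg$. By monotonicity $I(\fg)\in\{0,1\}$, and all terms of \eqref{final} are non-negative.

Now let the path traverse the relays in reverse order, so that each of its arrows lands in the next cycle. Let both batches of the $m$th relay be emitted from the final slots of cycle $s_m-1$, and let this relay emit from its first slot of cycle $s_m+\ell$. That slot is busy precisely when all $D$ arrows are realized, so $I(\fg)=1$. Moreover $\sigma_i\ge q_0$ for all $i$, and $d_0=2n(q_0-1)$, so the last factor in \eqref{final} is positive.
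\end{proof}

\section{The branching dichotomy}
\label{DICH}
We turn to the L\'evy-driven model, with the same discipline at all queues.
\begin{theorem}\label{thm:dichotomy}
Fix a quota discipline that satisfies Assumption~\ref{regular}. It has Property~\ref{branching} for every input if and only if, for some $p\in(0,1]$, we have $\Theta(x)=px$ a.s.\ for all $x$. Moreover,
\begin{itemize}
\item if it has the property and $p$ is rational, then $\ee e^{-\bu\cdot\bB}$ can be evaluated in polynomial time, for rational $\bu\ge\0$;
\item if it does not have the property, then $\ee e^{-\bu\cdot\bB}$ is $\shP$-hard.
\end{itemize}
\end{theorem}
We do not need uniqueness of the steady state in the second statement: the oracle may answer for any stationary distribution. Put $h_\theta(x)=\ee e^{-\theta(x-\Theta(x))}$. The next lemma recovers the effect of a single visit from the steady state.

\begin{lem}\label{lem:visit}
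Fix a rational $\theta>0$ and a constant $K$. Let $\bZ=(Z_1,\ldots,Z_m)$ be the value at time $1$ of a subordinator, specified as in Section~\ref{MODEL}, with $\ee e^{Z_i}\le K$ for all $i$. With an oracle for $\ee e^{-\bu\cdot\bB}$ one can evaluate $\ee\prod_ih_\theta(Z_i)$.
\end{lem}
\begin{proof}
Take $N=l+m$ queues. Let $S_l=1$ with probability $\delta$ and $S_l=0$ otherwise, and let the other switch-over times be $1$. Work arrives only during $S_l$: at unit rate to each of the first $l$ queues, and according to the given subordinator to the last $m$. The transition operator of a cycle is $P=(1-\delta)P_0+\delta P_1$, where $P_j$ corresponds to $S_l=j$.

Put $V(\by)=\sum_i(e^{y_i}-1)$ and $\gamma=1-c/2$. By Assumption~\ref{regular},
\[
\ee\big(e^x-e^{x-\Theta(x)}\big)\ge\tfrac c2\,e^x\min(x,1)\ge\tfrac c2\,(e^x-1),
\]
so $P_0V\le\gamma V$. Also $P_1V\le K'(V+1)$, where $K'=N\max(K,e)$. Both operators multiply $\ell^1$-Lipschitz constants by at most $1+C$. For $\delta K'\le(1-\gamma)/2$ the chain thus has a stationary distribution, and every such distribution $\pi$ satisfies $\pi V\le2\delta K'/(1-\gamma)$; see \cite[Chapters 12 and 14]{MT}.

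Let $g(\by)=e^{-\bu\cdot\by}-1$ and $g_T=\sum_{t<T}P_0^tg$. By stationarity,
\[
\pi g=\pi P_0^Tg+\delta\,\pi(P_1-P_0)g_T.
\]
We have $|P_0^tg|\le\|\bu\|_\infty\gamma^tV$. The function $(P_1-P_0)g_T$ equals $P_1g_T(\0)$ at $\0$, and has Lipschitz constant at most $2T(1+C)^T\|\bu\|_\infty$. Taking $T$ polynomially large, and then $\delta$ exponentially small, we can therefore use $\pi g/\delta$ to evaluate
\[
f(\bu)=\sum_{t\ge0}P_1P_0^tg(\0).
\]

Let $\bu^j$ consist of $j$ ones, $l-j$ zeros and $m$ entries $\theta$. Given the input, the queues evolve independently. Hence
\[
\sum_{j=0}^l(-1)^j\binom ljf(\bu^j)=\sum_{t\ge0}a_t^l\,\Phi_t.
\]
Here $a_t=\ee(1-e^{-X_t})$, where $X_t$ is what remains of one unit of work after $t$ visits. Further, $\Phi_t\in[0,1]$ is the transform at $(\theta,\ldots,\theta)$ of what remains of $\bZ$ after $t+1$ visits. We have $1-e^{-1}=a_0>a_1\ge a_2\ge\cdots$ and $\sum a_t<\infty$. So division by $a_0^l$ yields $\Phi_0=\ee\prod_ih_\theta(Z_i)$, with an error that is exponentially small in $l$.
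\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $\Theta(x)=px$. As in \cite[Section 2]{BIKM}, Property~\ref{branching} holds with $\eta_i(\bu)=(1-p)u_i+p\psi_i(\bu)$. For the gated type $\psi_i=\phi_i$. For the exhaustive type $\psi_i(\bu)$ is the fixed point of $u_i\mapsto\phi_i(\bu)$.

In the maximum norm $\phi_i$ has Lipschitz constant at most $1/2$. Hence so has $\psi_i$, and the fixed point can be evaluated by iteration. It follows that $\bkappa$ is a contraction with constant $1-p/2$ that fixes $\0$. The Lipschitz constant of $\tilde G$ is at most the mean total input during the switch-overs. So polynomially many factors of \eqref{product}, each computed to polynomially many digits, give the required precision.

Next suppose that $h_\theta(x+y)=h_\theta(x)h_\theta(y)$ for all rational $x,y,\theta>0$. Property~\ref{branching} with zero input implies this. Then $x-\Theta(x)$ is infinitely divisible and bounded for rational $x$, and hence constant. By additivity and continuity $\Theta(x)=px$, with $p>0$ by Assumption~\ref{regular}. This proves the first assertion. It also shows that, for a discipline without the property, we can fix rational $x,y,\theta>0$ such that $h=h_\theta$ satisfies
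\[
b:=h(x)-h(x+y)/h(y)\neq0.
\]
By Lemma~\ref{lem:visit} with a deterministic $\bZ$, we can evaluate $h(y)$ and $b$.

Given $A$, let $\bZ$ be compound Poisson in dimension $2n$, with the jumps
\[
x(\be_i+\be_{n+j}),\quad 1\le i,j\le n,\qquad\text{and}\qquad ry\,\be_i,\quad 1\le i,r\le2n.
\]
Let $\boldsymbol\nu$ be the vector of their rates. Then $\Psi(\boldsymbol\nu)=e^{|\boldsymbol\nu|}\ee\prod_ih(Z_i)$ is a power series, dominated coefficientwise by $e^{|\boldsymbol\nu|}$. By Lemma~\ref{lem:visit} it can be evaluated for positive rates with $|\boldsymbol\nu|\le e^{-x-2ny}$. By Lemma~\ref{lem:interp}, its homogeneous parts can be evaluated at positive rational points, and then at all rational points.

Now give the first jumps the formal rates $zA_{ij}$, and the second the formal rates $(-1)^{r-1}w^r/r$. We can evaluate $[z^nw^j]\Psi$ for $j\le2n$. Since
\[
\exp\Big(\sum_{r=1}^{2n}(-1)^{r-1}\frac{(w\zeta)^r}r\Big)=1+w\zeta+O(w^{2n+1}),
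\]
we have, modulo $w^{2n+1}$,
\[
[z^n]\Psi=\sum_{(m_{ij})}\ \prod_{i,j}\frac{A_{ij}^{m_{ij}}}{m_{ij}!}\ \prod_{i=1}^{2n}\big(h(d_ix)+w\,h(d_ix+y)\big).
\]
The sum runs over the bipartite multigraphs $(m_{ij})$ with $n$ edges, and the $d_i$ are their degrees. The right-hand side is a polynomial in $w$ of degree at most $2n$, so we can evaluate it at $w=-1/h(y)$. There the factor of a vertex is $0$ if $d_i=0$, and $b$ if $d_i=1$. Only perfect matchings survive, and the value is $b^{2n}\per A$. Dividing by $b^{2n}$ and rounding gives $\per A$.
\end{proof}

\begin{rem}
No work arrives during the visits in the hard instances. Hence the hardness holds for any discipline, of quota form or not, if the amount $\Theta(x)$ that it serves in the absence of input satisfies Assumption~\ref{regular} and is not of the form $px$.
\end{rem}

\section{Approximation}
\label{APPROX}
The previous theorems concern high precision. We now show that correlated input can make even a rough estimate hard to obtain. The input will be the same in all periods. By the mean workload we understand the long-run average of the expected workload of $Q_1$ at its polling instants. In our construction a backlog is caused by the cheapest combination of long bursts that produces overload. This mechanism is known from fluid queues with heavy-tailed sources \cite{ZBM}.

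\begin{theorem}\label{thm:approx}
Consider time-limited service with a fixed input subordinator and deterministic switch-over times. For every $\epsilon>0$ it is NP-hard to approximate the mean workload within a factor $2^{b^{1-\epsilon}}$, where $b$ is the size of the instance.
\end{theorem}
\begin{proof}
Given subsets $E_1,\ldots,E_m$ of $\{2,\ldots,n+1\}$ and $K\le m$, it is NP-complete to decide whether $K$ of them cover this set \cite{Karp}. Take $N=n+1$ and $S_i=1/N$. For an integer $M$ put $p=4^{-M}$ and $L=2^{(2K+1)M}$. Let $Q_1$ receive fluid at rate $a=1/(n+3/2)$. For each $j$, let jumps occur at rate $p/L$ that add $L$ to every queue in $E_j$. The system starts empty.

Call a cycle \textit{full} if the server finds all of $Q_2,\ldots,Q_N$ non-empty. Let $x_t$ be the workload of $Q_1$ at the start of cycle $t$, and let $y_t=(x_t-1)^+$. If this cycle has length $C_t$, then $x_{t+1}=y_t+aC_t$. In a full cycle $C_t=n+1+\min(x_t,1)$, and otherwise $C_t\le n+1$. So $y_{t+1}\le y_t+a/2$ always, and $y_{t+1}\le(y_t-a/2)^+$ if the cycle is not full. After two consecutive full cycles $x_t\ge1$, and every further full cycle adds $a/2$.

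Suppose that there is a cover by $K$ sets, and consider any $L$ consecutive cycles. With probability $(1-e^{-p/2})^K\ge(p/4)^K$, each of these sets has a jump during the switch-overs of the first $L/2$ cycles. The last $L/2$ cycles are then full. So for $t>L$,
\[
\ee x_t\ge(p/4)^K\,aL/8=2^M4^{-K}a/8.
\]

Suppose that there is no such cover. The numbers of jumps in the cycles are bounded by i.i.d.\ Poisson variables $J_t$ with mean $\beta=(n+2)mp/L$. Let $U_1=0$ and $U_{t+1}=(U_t-1)^++4LJ_t$. Let $z_t$ be the largest workload in $Q_2,\ldots,Q_N$ at the start of cycle $t$. In a cycle without jumps, $2z_t+2y_t/a$ decreases by at least $1$ or reaches $0$. In a cycle with $j$ jumps it increases by at most $2Lj+1$. By induction, $2z_t+2y_t/a\le U_t$.

Consider a busy period of $U$ that contains $r$ jumps. If $r\le K$, then no cycle in it is full, and $y_t=0$ throughout. In any case it lasts $4Lr$ cycles, during which $y_t\le4Lr$. The probability that such a period starts in a given cycle is at most $\beta(4Lr\beta)^{r-1}/(r-1)!$. Hence, for large $M$,
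\[
\ee y_t\le4L\sum_{r>K}r^2(4eL\beta)^r\le8\cdot2^{-M}\big(44(n+2)m\big)^{K+1}.
\]

Let $M$ be a sufficiently high power of $n+m$. Then the mean workload is at least $2^{M/2}$ in the first case, and at most $2$ in the second. The size $b$ is at most $M$ times a fixed polynomial in $n+m$. So we can also ensure that $b^{1-\epsilon}\le M/5$, and then an approximation distinguishes the two cases.
\end{proof}

\section{Discussion and concluding remarks}
\label{DACR}
We have shown that the long-standing difficulty with limited service lies in the model and not in the methods applied to it. We have also shown that, for the joint workload transform and the class of quota disciplines, the branching property is exactly the boundary of tractability.

Theorems~\ref{thm:limited} and~\ref{thm:dichotomy} are worst-case statements about exact solutions, in which both the number of queues and the number of digits grow. They do not exclude formulas with exponentially many terms, nor estimates of modest accuracy obtained by simulation. They also leave open the analysis of small systems, such as the model with one gated and one $1$-limited queue posed in \cite{BBW}.

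Several questions remain. The proof of Theorem~\ref{thm:limited} uses the freedom to choose the service time distributions, and we do not know whether the theorem holds when all of them are exponential. The proofs of Theorems~\ref{thm:dichotomy} and~\ref{thm:approx} use correlated input. It would be interesting to have a full dichotomy for mean waiting times under independent Poisson arrivals. There the tractable class should be somewhat larger than the branching class, because only the equations for the first two moments have to close.

\appendix
\section{}
The following facts are standard; compare \cite{Valiant2}.
\begin{lem}\label{lem:interp}
\textup{(i)} Let $f(z)=\sum_jf_jz^j$ with $|f_j|\le M^{j+1}$ for a given integer $M$. If $f$ can be evaluated at the rational points of $(0,1/(2M)]$, then $f_r$ can be evaluated, in time that is also polynomial in $r$ and $\log M$.

\textup{(ii)} Consider a polynomial of degree at most $d$ in a fixed number of variables. If it can be evaluated, or computed exactly, on a rational grid with $d+1$ points in each direction, then so can its coefficients and its values at rational points. The time is also polynomial in $d$ and the size of the points.
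\end{lem}
\begin{proof}
For (i), take $0<h\le1/(2M(r+1))$ and form
\[
\frac1{r!\,h^r}\sum_{i=0}^r(-1)^{r-i}\binom rif\big((i+1)h\big).
\]
The terms of $f$ of degree at most $r$ contribute exactly $f_r$. The others contribute at most $2^{r+1}M^{r+2}(r+1)^{r+1}h$ in absolute value. So a number $h$ with polynomially many digits suffices.

For (ii), apply Lagrange's formula in each variable. Its coefficients are rationals of polynomial size, so only polynomially many digits of precision are lost.
\end{proof}

\end{document}
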